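\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{remark}
\newtheorem{convention}[lemma]{Convention}

\newcommand{\F}{\mathfrak F}
\newcommand{\G}{\mathfrak G}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\J}{\mathcal J}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\dd}{\mathrm d}
\newcommand{\reg}{\mathrm{reg}}

\title{The complete Nash blowup of a singular foliation\\ has solvable isotropy}
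\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We attach to every smooth or holomorphic singular foliation a canonical blowup that refines those of Sert\"oz and Mohsen. On it the foliation is Debord and all its isotropy Lie algebras are solvable. No geometric resolution is required. For analytic foliations, the same is achieved on a manifold that dominates the whole series of Nash blowups of Louis. In the real analytic case, the isotropy groups then have contractible identity components. The orbit foliation of a Lie groupoid with compact isotropy groups becomes regular in one step. Examples show that no complex solvable Lie algebra can be excluded, and that singular spaces cannot be avoided in the $C^\infty$ category.
\end{abstract}

{\small\textbf{Keywords}: Singular foliations, Nash blowup, isotropy Lie algebras, determinantal ideals.}
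\tableofcontents

\section*{Introduction}

A singular foliation on a manifold $M$ is a locally finitely generated sheaf of modules $\F$ of vector fields that is stable under the Lie bracket. Its failure to be regular at a point is measured by the isotropy Lie algebra of Androulidakis and Skandalis \cite{AS}. We ask how much of this isotropy can be removed by blowing up. Following \cite{Lou26}, a blowup of $\F$ is a map $\pi\colon S\to M$, from a possibly singular space, such that
\begin{enumerate}
\item $\pi$ is proper and onto;
\item $\pi$ is invertible over the set of regular points, whose preimage is dense;
\item the vector fields of $\F$ lift to $S$, where they generate a foliation $\pi^!\F$.
\end{enumerate}

Sert\"oz \cite{Ser} studied the space $\widetilde M_0$ of limits of tangent spaces of regular leaves. Mohsen \cite{Moh} introduced the space $\widetilde M_1$ of limits of the kernels of an anchor map. For foliations with a geometric resolution, Louis \cite{Lou26} placed both in a series $(\widetilde M_i)_{0\le i\le\infty}$ of blowups. He proved that on $\widetilde M_1$ the lifted foliation is Debord, that is, locally free, a fact implicit in \cite{Moh}. See also \cite[Theorem 1.5.64]{LLR}, and \cite{Lou25} for the extension to Lie algebroids and singular subalgebroids. To our knowledge, this is the strongest simplification by blowups known for general singular foliations. It has two limitations. First, it does not restrict the isotropy: a Debord foliation has $\widetilde M_i=M$ for all $i\geq1$, and any Lie algebra can be one of its isotropy Lie algebras. Second, the spaces $\widetilde M_i$ are often singular.

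The spaces $\widetilde M_0$ and $\widetilde M_1$ only involve the maximal minors of the anchor. We use the minors of all sizes, and call the resulting space $\widehat M$ the \emph{complete Nash blowup}. We prove the following.
\begin{enumerate}
\item[(a)] For every smooth or holomorphic singular foliation, the lift to $\widehat M$ is Debord and \emph{all its isotropy Lie algebras are solvable} (Theorem \ref{thm:main}).
\item[(b)] For an analytic foliation, the same holds on a \emph{manifold}, obtained by blowups along smooth invariant centres, which dominates every $\widetilde M_i$ (Theorem \ref{thm:smooth}).
\item[(c)] In the real case, the isotropy groups of the holonomy groupoid of this manifold have contractible identity components. If $\F$ comes from a Lie groupoid with compact isotropy groups, its lift to $\widehat M$ is regular (Theorem \ref{thm:groups}).
\item[(d)] Every complex solvable Lie algebra survives in all blowups of some holomorphic foliation, so (a) is optimal in that category. Statement (b) fails for $C^\infty$ foliations, even with a geometric resolution of length two (Theorem \ref{thm:sharp}).
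\end{enumerate}

The closest precedent for (a) is a theorem of Reichstein and Youssin \cite[Theorem 1.1]{RY}. For a generically free action of an algebraic group in characteristic zero, they use equivariant blowups to make every stabilizer a semidirect product of a unipotent group and a diagonalizable group. In that setting their conclusion is finer than ours. Their proof rests on resolution of singularities, the Levi decomposition and Luna's slice theorem. These tools are not available for $C^\infty$ foliations, and our proof of (a) uses none of them. For proper Lie groupoids, a regularization by successive blowups is due to Posthuma, Tang and Wang \cite{PTW}. The one in (c) takes a single step and does not require properness, but its space may be singular.

Several of our ingredients are known. Blowing up all the determinantal ideals of a bundle map is the classical construction of complete collineations, and Hu and Li \cite{HL} used it to diagonalize such maps. Smoothness in (b) is a direct application of canonical principalization \cite{BM97}. The fact that vector fields preserving an ideal lift to its principalization appears in the work of Belotto da Silva \cite{Bel}. Rescaling a displacement and passing to the limit goes back to Thurston's stability theorem \cite{Thu}. The first half of (d) adapts the fixed point argument of Koll\'ar and Szab\'o in the appendix of \cite{RY}. The new point is that diagonalizing the anchor forces the isotropy to be solvable.

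Section \ref{sec:prelim} fixes the setting and recalls two tools. Section \ref{sec:results} constructs $\widehat M$ and states the results, which are proved in Section \ref{sec:proofs}. Section \ref{sec:examples} contains examples, including the two that prove (d).

\section{Preliminaries: Singular foliations and determinantal ideals}\label{sec:prelim}

\begin{convention}
$M$ is a connected manifold of dimension $n$, either smooth ($\K=\R$) or complex ($\K=\C$), with sheaf of functions $\cO$. The word \emph{analytic} means real analytic or holomorphic. Outside Theorems \ref{thm:BM} and \ref{thm:smooth}, a real analytic foliation is regarded as the smooth foliation with the same local generators. The flow of a vector field $X$ is written $\phi^X_t$.
\end{convention}

\subsection{The determinantal ideals of a singular foliation}

Let $\F$ be a singular foliation on $M$. Its \emph{rank} at $x$ is the dimension of $\{X(x)\mid X\in\F\}$. Let $M^r$ be the interior of the set where the rank is $r$. The set of \emph{regular points} $M_\reg=\bigsqcup_r M^r$ is open and dense. In the smooth case we allow several $M^r$ to be non-empty. The local flows of vector fields in $\F$ preserve $\F$ \cite{Her,AS}, hence they preserve each $M^r$.

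For $k\geq1$, let $\J_k\subseteq\cO$ be the ideal generated by the functions $\omega(X_1,\dots,X_k)$, where $\omega$ is a $k$-form and $X_1,\dots,X_k\in\F$. Given coordinates $x^1,\dots,x^n$ and local generators $X_1,\dots,X_m$ of $\F$, it is the ideal $I_k(P)$ of $k\times k$ minors of the \emph{anchor matrix}
\begin{equation}\label{eq:P}
P=\big(X_\alpha[x^i]\big)_{1\le i\le n,\ 1\le\alpha\le m}.
\end{equation}
Its zero set is the set of points of rank less than $k$. For $X\in\F$ we have
\[
X[\omega(X_1,\dots,X_k)]=(L_X\omega)(X_1,\dots,X_k)+\sum_i\omega(X_1,\dots,[X,X_i],\dots,X_k),
\]
and therefore
\begin{equation}\label{eq:inv}
X[\J_k]\subseteq\J_k .
\end{equation}

\subsection{Blowups and their isotropy}

We use the same singular spaces as \cite{Lou26}. In the smooth case, a \emph{space} is a Hausdorff space $S$ with a sheaf of functions $\cO_S$, locally isomorphic to a closed subset of a manifold with the restrictions of the smooth functions. A \emph{vector field} on $S$ is a derivation of $\cO_S$ that is locally the restriction of an ambient vector field whose flow preserves $S$. Vector fields form an $\cO_S$-module that is closed under the bracket \cite{Sni}. In the complex case, a space is a reduced complex space, and a vector field is a derivation of $\cO_S$. A vector field $Y$ \emph{vanishes at} $s$ if $Y[f](s)=0$ for all $f$.

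\begin{definition}
A \emph{blowup} of $(M,\F)$ is a proper morphism $\pi\colon S\to M$ from a space $S$, with two properties.
\begin{enumerate}
\item The set $S^\circ=\pi^{-1}(M_\reg)$ is dense, and $\pi\colon S^\circ\to M_\reg$ is an isomorphism.
\item Every local section $X$ of $\F$ is $\pi$-related to a vector field $\widetilde X$ on $S$.
\end{enumerate}
We write $\pi^!\F$ for the $\cO_S$-module generated by the lifts $\widetilde X$. We say that $S$ \emph{dominates} a blowup $S'$ if there is a morphism $S\to S'$ over $M$.
\end{definition}

An identity between functions or vector fields holds on $S$ as soon as it holds on $S^\circ$. In particular, lifts are unique and $X\mapsto\widetilde X$ preserves brackets, so $\pi^!\F$ is involutive. Likewise, a morphism $S\to S'$ over $M$ is unique and relates the lifts. It is onto, being proper with dense image.

Let $s\in S$. Write $\G$ for the stalk of $\pi^!\F$ at $s$ and $\m$ for the maximal ideal of $\cO_{S,s}$. The \emph{isotropy Lie algebra} at $s$ is
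\[
\mathfrak g_s(\pi^!\F)=\{Y\in\G\mid Y\text{ vanishes at }s\}\,/\,\m\G .
\]
The foliation $\pi^!\F$ is \emph{Debord} if it is locally free. It is then the sheaf of sections of a Lie algebroid $\mathcal D\to S$ whose anchor is injective on $S^\circ$, and $\mathfrak g_s(\pi^!\F)$ is the kernel of the anchor at $s$. It is \emph{regular} if moreover all these kernels are zero.

\subsection{Diagonalization and principalization}

The next lemma is well known (see \cite{HL}). We include a proof because our rings need not be Noetherian.

\begin{lemma}\label{lem:smith}
Let $P$ be an $n\times m$ matrix over a commutative local ring $R$. Assume that $I_{r+1}(P)=0$, and that $I_k(P)$ is generated by a non-zero-divisor $\delta_k$ for $1\le k\le r$. Then there are a basis $v_1,\dots,v_n$ of $R^n$ and non-zero-divisors $\lambda_1\mid\lambda_2\mid\dots\mid\lambda_r$ such that
\[
\operatorname{im}P=R\lambda_1v_1\oplus\dots\oplus R\lambda_rv_r,\qquad I_k(P)=(\lambda_1\cdots\lambda_k)\quad(1\le k\le r).
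\]
\end{lemma}

\begin{proof}
We show by induction on $r$ that row and column operations bring $P$ to the diagonal form $(\lambda_1,\dots,\lambda_r,0,\dots)$. If $r=0$, then $P=0$. Otherwise $P=\delta_1P'$ with $I_1(P')=R$. Since $R$ is local, some entry of $P'$ is a unit, so we may assume that $P'=(1)\oplus P''$. Then $I_{k+1}(P)=\delta_1^{k+1}I_k(P'')$ for all $k\ge1$. Hence $P''$ satisfies the hypothesis with $r-1$ in place of $r$.
\end{proof}

The following theorem is used only in the proof of Theorem \ref{thm:smooth}. It is the canonical form of Hironaka's principalization, due to Bierstone and Milman \cite[Theorem 1.10 and Section 13]{BM97}. See also \cite{BM08,Wlo}.

\begin{theorem}\label{thm:BM}
Let $\J$ be a coherent ideal on an analytic manifold $M$, with nowhere dense zero set $Z$. There are an analytic manifold $N$ and a proper analytic map $\sigma\colon N\to M$ with the following properties.
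\begin{enumerate}
\item $\J\cO_N$ is locally generated by a monomial in suitable coordinates.
\item Over each relatively compact open set $U$, the map $\sigma$ is a finite composite of blowups along smooth centres lying over $Z$.
\item Let $\phi\colon U'\to U''$ be an isomorphism between open subsets of $U$ that preserves $\J$. Restrict the sequence of blowups to $U'$ and to $U''$, and discard the blowups whose centre becomes empty. Then $\phi$ lifts to an isomorphism of the two sequences, carrying centres to centres.
\end{enumerate}
\end{theorem}

\section{The complete Nash blowup}\label{sec:results}

\subsection{Construction}

Let $U\subseteq M$ be an open set on which each $\J_k$ has a finite system of generators $f_k=(f_{k,0},\dots,f_{k,N_k})$. For $0\le r\le n$, let $\widehat U^r$ be the closure in $U\times\prod_{k=1}^r\mathbb P^{N_k}(\K)$ of the graph of
\[
U\cap M^r\longrightarrow\prod_{k=1}^r\mathbb P^{N_k}(\K),\qquad x\longmapsto\big([f_1(x)],\dots,[f_r(x)]\big).
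\]
Put $\widehat U=\bigsqcup_r\widehat U^r$. In the complex case only one $r$ occurs, and the closure is an analytic set, which we give its reduced structure.

Suppose that we add a generator $\sum_lg_lf_{k,l}$ to $f_k$. Then $\widehat U^r$ is replaced by its image under the closed embedding $(x,[t])\mapsto(x,[t:\sum_l g_l(x)t_l])$. Two systems of generators can both be compared with their union, so $\widehat U$ does not depend on the generators. The comparison maps are the identity over $M_\reg$. Hence the $\widehat U$ glue to a space $\widehat M$, with a map $\widehat\pi\colon\widehat M\to M$.

\begin{definition}
We call $\widehat\pi\colon\widehat M\to M$ the \emph{complete Nash blowup} of $(M,\F)$.

A blowup $\pi\colon S\to M$ is \emph{diagonalizing} if each point of $S$ has a neighbourhood $W$, with an integer $r$, such that $\pi(W\cap S^\circ)\subseteq M^r$ and the ideals $\J_1\cO_S,\dots,\J_r\cO_S$ are principal on $W$.
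\end{definition}

On such a neighbourhood, the generators of these ideals vanish nowhere on $S^\circ$, so they are non-zero-divisors. Also $\J_{r+1}\cO_S=0$ there, by density.

\begin{proposition}\label{prop:hat}
$\widehat M$ is a diagonalizing blowup of $(M,\F)$, and every diagonalizing blowup dominates it.
\end{proposition}

\begin{proof}
The map $\widehat\pi$ is proper because projective spaces are compact. The open set $M^r$ does not meet the closure of $M^{r'}$ for $r'\neq r$. So over $M^r$ the space $\widehat M$ is just the graph, and these graphs are dense by construction. In the chart $t_{k,i}\neq0$ of $\widehat U^r$, the identities $f_{k,l}=(t_{k,l}/t_{k,i})f_{k,i}$ hold on the graph, hence on its closure. Thus $\J_k\cO_{\widehat M}$ is generated there by $f_{k,i}$.

Let $X\in\F$. By \eqref{eq:inv}, locally $X[f_k]=C_kf_k$ for some matrices of functions $C_k$. The vector field
\[
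X+\sum_{k=1}^r\big(C_k(x)t_k\big)\cdot\partial_{t_k}
\]
on $U\times\prod_k\K^{N_k+1}$ is linear in each $t_k$, so it descends to $U\times\prod_k\mathbb P^{N_k}(\K)$. The map $x\mapsto(x,f_1(x),\dots,f_r(x))$ sends integral curves of $X$ to integral curves of this field, and the flow of $X$ preserves $M^r$. Hence the flow of the projectivized field preserves the graph, and therefore its closure. This gives the lift $\widetilde X$.

Finally, let $S$ be diagonalizing, and let $\delta_k$ be a local generator of $\J_k\cO_S$. Then $f_k\circ\pi=\delta_ku_k$, where the components of $u_k$ generate the unit ideal. The morphism $(\pi,[u_1],\dots,[u_r])$ takes its values in $\widehat U^r$, by density. These local morphisms glue.
\end{proof}

\subsection{Main results}

Recall the spaces of \cite{Ser,Moh,Lou26}. Locally, $\widetilde M_0$ and $\widetilde M_1$ are the closures, in Grassmann bundles, of the graphs of $x\mapsto\operatorname{im}P(x)$ and $x\mapsto\ker P(x)$ over $M_\reg$. A \emph{geometric resolution} of $\F$ is a complex of vector bundles
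\[
\cdots\longrightarrow E_{-2}\xrightarrow{\ \dd^{(2)}\ }E_{-1}\xrightarrow{\ \rho\ }TM
\]
whose sheaves of sections resolve $\F$. Given one of finite length, $\widetilde M_i$ is, for $i\ge 1$, the closure of the graph of $x\mapsto\operatorname{im}\dd^{(i+1)}_x$ over $M_\reg$. The space $\widetilde M_\infty$ is the closure of the joint graph of these maps.

\begin{theorem}\label{thm:main}
Let $\F$ be any smooth or holomorphic singular foliation. Let $\pi\colon S\to M$ be its complete Nash blowup or, more generally, any diagonalizing blowup.
\begin{enumerate}
\item The foliation $\pi^!\F$ is Debord, and $S$ dominates $\widetilde M_0$ and $\widetilde M_1$.
\item Every isotropy Lie algebra $\h=\mathfrak g_s(\pi^!\F)$ is solvable.
\end{enumerate}
More precisely, let $r$ be the rank of the Lie algebroid of $\pi^!\F$ at $s$. There are ideals $\h=\h_1\supseteq\dots\supseteq\h_{p+1}=0$, with $p\le r$, and Lie algebra morphisms $\chi_1,\dots,\chi_p\colon\h\to\K$, such that
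\begin{equation}\label{eq:key}
[a,b]\equiv\chi_j(a)\,b-\chi_j(b)\,a\pmod{\h_{j+1}}\qquad\text{for all }a,b\in\h_j .
\end{equation}
The derived length of $\h$ is at most $p+1$.
\end{theorem}

This refines the exact sequence of \cite{Lou25} as follows.

\begin{corollary}
Let $A\to M$ be a Lie algebroid, and let $\widehat M$ be the complete Nash blowup of its foliation. There is an exact sequence of Lie algebroids over $\widehat M$
\[
0\longrightarrow K\longrightarrow\widehat\pi^*A\longrightarrow\mathcal D\longrightarrow0,
\]
where $K$ is a bundle of Lie algebras and $\mathcal D$ is Debord with solvable isotropy. In particular, $K_s$ contains every semisimple subalgebra of the isotropy Lie algebra of $\widehat\pi^*A$ at $s$.
\end{corollary}

\begin{proof}
The map $a\mapsto\widetilde{\rho(a)}$ is an action of $A$ on $\widehat M$. It induces a surjective morphism from the action algebroid $\widehat\pi^*A$ to the Lie algebroid $\mathcal D$ of Theorem \ref{thm:main}. Let $K$ be its kernel. The last claim holds because a semisimple Lie algebra has no non-zero solvable quotient.
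\end{proof}

In the analytic case, the space can be taken to be a manifold.

\begin{theorem}\label{thm:smooth}
Let $\F$ be an analytic singular foliation. There is a diagonalizing blowup $\sigma\colon N\to M$, with $N$ an analytic manifold and $\sigma$ analytic, such that:
\begin{enumerate}
\item over each relatively compact open set, $\sigma$ is a finite composite of blowups along smooth centres, and the successive lifts of $\F$ are tangent to these centres;
\item $N\setminus N^\circ$ is a normal crossings divisor, to which $\sigma^!\F$ is tangent;
\item $\sigma^!\F$ is Debord, and all its isotropy Lie algebras are solvable;
\item $N$ dominates $\widehat M$, and it dominates $\widetilde M_i$ for all $0\le i\le\infty$, for any analytic geometric resolution of finite length.
\end{enumerate}
\end{theorem}

Over $\R$, diagonalizing blowups also remove all compact connected subgroups from the isotropy. Recall that the Lie algebroid of a Debord foliation on a manifold is integrated by its holonomy groupoid \cite{Deb}. As usual, the space of arrows of a Lie groupoid need not be Hausdorff.

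\begin{theorem}\label{thm:groups}
Let $\F$ be a smooth singular foliation, and let $\pi\colon S\to M$ be a diagonalizing blowup.
\begin{enumerate}
\item Assume that $S$ is a manifold, for instance the manifold $N$ above when $\F$ is real analytic. Let $\mathcal G$ be any Lie groupoid integrating the Lie algebroid of $\pi^!\F$. Then the identity component of each isotropy group of $\mathcal G$ is solvable and diffeomorphic to a Euclidean space.
\item Assume that $\F$ is the image of the anchor of a Lie groupoid $\mathcal G\rightrightarrows M$ with compact isotropy groups. Then $\pi^!\F$ is regular. This applies in particular to $S=\widehat M$.
\end{enumerate}
\end{theorem}

The last result shows that neither ``solvable'' nor ``analytic'' can be improved on in general.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item For every finite-dimensional complex solvable Lie algebra $\mathfrak b$, there is a holomorphic singular foliation on a vector space such that every holomorphic blowup of it has an isotropy Lie algebra isomorphic to $\mathfrak b$.
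\item There is a smooth singular foliation $\F$ on $\R^2$, with a geometric resolution of length two, such that $\pi^!\F$ is not Debord for any blowup $\pi\colon S\to\R^2$ with $S$ a manifold.
\end{enumerate}
\end{theorem}

\begin{remark}
As in \cite{Moh,Lou26}, the lifted vector fields are never divided by equations of exceptional divisors. Our results therefore do not address the reduction of singularities of saturated foliations, for which see \cite{BS}.
\end{remark}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

Fix $s\in S$. Let $R=\cO_{S,s}$, with maximal ideal $\m$, and let $\G$ be the stalk of $\pi^!\F$ at $s$. Choose coordinates $x^1,\dots,x^n$ and generators $X_1,\dots,X_m$ of $\F$ near $\pi(s)$. We regard functions on $M$ as functions on $S$ by composing with $\pi$.

\medskip\noindent\textbf{Step 1: an adapted basis.}
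Consider the $R$-linear map
\[
\theta\colon\G\longrightarrow R^n,\qquad\theta(Y)=\big(Y[x^1],\dots,Y[x^n]\big).
\]
It is injective, since the $x^i$ are local coordinates on the dense set $S^\circ$. Letting vector fields act on $R^n$ componentwise, we have
\begin{equation}\label{eq:theta}
\theta([Y,Z])=Y[\theta(Z)]-Z[\theta(Y)].
\end{equation}
The image of $\theta$ is the image of the anchor matrix \eqref{eq:P}, viewed over $R$. Lemma \ref{lem:smith} applies to this matrix. It gives a basis $v_1,\dots,v_n$ of $R^n$, non-zero-divisors $\lambda_1\mid\dots\mid\lambda_r$, and a basis $Y_1,\dots,Y_r$ of $\G$, such that
\[
\theta(Y_i)=\lambda_iv_i,\qquad\J_kR=(\lambda_1\cdots\lambda_k).
\]
We write $v_1^*,\dots,v_n^*$ for the dual basis.

On a neighbourhood of $s$, the $Y_i$ generate $\pi^!\F$ and are pointwise independent on $S^\circ$. So they form a local basis, and $\pi^!\F$ is Debord. The span of $v_1,\dots,v_r$ is a vector subbundle that extends $\operatorname{im}P$ from $S^\circ$. The kernel of the surjection $\cO_S^m\to\pi^!\F$ is a vector subbundle that extends $\ker P$. These subbundles define morphisms to Grassmann bundles, which take their values in $\widetilde M_0$ and $\widetilde M_1$ by density. This proves item 1.

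\medskip\noindent\textbf{Step 2: the characters.}
By \eqref{eq:inv}, the lifts $\widetilde X_\alpha$ preserve the ideal $\J_kR$. Hence so does every $Y\in\G$. Put $\delta_k=\lambda_1\cdots\lambda_k$ and $\delta_0=1$. Then
\[
\delta_{k-1}Y[\lambda_k]=Y[\delta_k]-\lambda_kY[\delta_{k-1}]\in(\delta_k),
\]
so $Y[\lambda_k]\in(\lambda_k)$.

Split $\{1,\dots,r\}$ into consecutive blocks $B_1,\dots,B_p$, where two indices lie in the same block when the corresponding $\lambda_i$ generate the same ideal. After multiplying the $Y_i$ by units, we may assume that $\lambda_i=\ell_j$ for all $i\in B_j$. Then $\ell_{j+1}\in\m\ell_j$.

Define $\mu_j\colon\G\to R$ by $Y[\ell_j]=\mu_j(Y)\ell_j$. This map is $R$-linear, and
\[
\mu_j([Y,Z])=Y[\mu_j(Z)]-Z[\mu_j(Y)].
\]
The right side vanishes at $s$ when $Y$ and $Z$ do. Hence $Y\mapsto\mu_j(Y)(s)$ induces a linear form $\chi_j$ on $\h$ that vanishes on $[\h,\h]$.

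\medskip\noindent\textbf{Step 3: the filtration.}
For $1\le j\le p$, put
\[
\G_j=\theta^{-1}(\ell_jR^n),\qquad w_j(Y)=\theta(Y)/\ell_j\in R^n\quad(Y\in\G_j).
\]
Let $D_j$ be the image of $\G_j$ in $D=\G/\m\G$, and put $D_{p+1}=0$.

For $Y=\sum_if_iY_i$ we have $v_i^*(\theta(Y))=f_i\lambda_i$. So $Y\in\G_j$ if and only if $f_i\in(\ell_j/\lambda_i)$ for all $i\in B_1\cup\dots\cup B_{j-1}$. These ideals are contained in $\m$. Hence $D_j$ is spanned by the classes of the $Y_i$ with $i\in B_j\cup\dots\cup B_p$. Moreover $v_i^*(w_j(Y))=f_i$ for $i\in B_j$. Therefore, for $Y\in\G_j$,
\begin{equation}\label{eq:test}
\text{the class of $Y$ lies in }D_{j+1}\iff v_i^*(w_j(Y))(s)=0\ \text{ for all }i\in B_j .
\end{equation}

Put $\h_j=\h\cap D_j$, so that $\h_1=\h$ and $\h_{p+1}=0$. Whether a vector field of $\G$ vanishes at $s$ depends only on its class in $D$. So each element of $\h_j$ is represented by an element of $\G_j$ that vanishes at $s$.

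Each $\h_j$ is an ideal. Indeed, any element of $\h$ is represented by a lift $\widetilde X$. For $Z\in\G_j$, the vector $\widetilde X[\theta(Z)]$ lies in $\ell_jR^n$ by Step 2. The vector $Z[\theta(\widetilde X)]$ lies in $\ell_jR^n$ by the chain rule, because $\theta(\widetilde X)$ is pulled back from $M$. By \eqref{eq:theta}, $[\widetilde X,Z]\in\G_j$.

\medskip\noindent\textbf{Step 4: the bracket.}
Let $a,b\in\h_j$ be represented by $Y,Z\in\G_j$. Write $\theta(Y)=\ell_jw$ and $\theta(Z)=\ell_jw'$. By \eqref{eq:theta},
\[
\theta([Y,Z])=\ell_j\big(\mu_j(Y)w'-\mu_j(Z)w+Y[w']-Z[w]\big).
\]
So the vector field $Q=[Y,Z]-\mu_j(Y)Z+\mu_j(Z)Y$ belongs to $\G_j$, and
\[
w_j(Q)=Y[w']-Z[w].
\]
This vector vanishes at $s$, since $Y$ and $Z$ do. By \eqref{eq:test}, the class of $Q$ lies in $D_{j+1}$. That class is $[a,b]-\chi_j(a)b+\chi_j(b)a$, which proves \eqref{eq:key}.

Let $\h^{(1)}=[\h,\h]$ and $\h^{(k+1)}=[\h^{(k)},\h^{(k)}]$. We have $\h^{(1)}\subseteq\h_1$, and all the $\chi_j$ vanish on $\h^{(k)}$. By \eqref{eq:key} and induction, $\h^{(k)}\subseteq\h_k$ for $1\le k\le p+1$. Hence $\h^{(p+1)}=0$. \qed

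\subsection{Proof of Theorem \ref{thm:smooth}}

Here $\cO$ is the sheaf of analytic functions. Let $r$ be the maximal rank of $\F$. Since $M$ is connected, $M\setminus M_\reg$ is the zero set of $\J_r$.

\medskip\noindent\textbf{Step 1: the ideal.}
By the syzygy theorem, $\F$ has a geometric resolution of finite length near each point $x$. For $i\geq2$, let $q_i$ be the generic rank of $\dd^{(i)}$. Let $\mathcal K_i$ be the ideal of its $q_i\times q_i$ minors, with $\mathcal K_i=\cO$ if $q_i=0$.

Every free resolution of the stalk $\F_x$ is the direct sum of the minimal one and of complexes $\cO_x\xrightarrow{1}\cO_x$ \cite[Theorem 20.2]{Eis}. Such summands do not change $\mathcal K_i$. So $\mathcal K_i$ is a globally defined coherent ideal, and it is preserved by every local isomorphism that preserves $\F$. It is the unit ideal on $M_\reg$, where $\F$ is locally free. It is the unit ideal everywhere for $i>n+1$.

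Apply Theorem \ref{thm:BM} to
\[
\J=\J_1\cdots\J_r\cdot\mathcal K_2\cdots\mathcal K_{n+1},
\]
whose zero set is $M\setminus M_\reg$. We obtain $\sigma\colon N\to M$. It is an isomorphism over $M_\reg$, and $N\setminus N^\circ$ is a normal crossings divisor. In particular $N^\circ$ is dense. In a local domain, each factor of a non-zero principal ideal is invertible, hence principal. So all the ideals $\J_k\cO_N$ and $\mathcal K_i\cO_N$ are locally principal.

\medskip\noindent\textbf{Step 2: lifting vector fields.}
Let $X$ be a section of $\F$ near $x$. Its flow preserves $\F$, hence $\J$. Over a relatively compact neighbourhood $U$ of $x$, write $\sigma$ as a composite of blowups $M_{j+1}\to M_j$ with centres $C_j$, where $M_0=U$. The images of the $C_j$ in $U$ are closed and finite in number. Choose a neighbourhood $U_1$ of $x$ that meets only those images that contain $x$, and a neighbourhood $U_0$ of $x$ that is relatively compact in $U_1$.

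For small $t$, the sets $U_0$ and $\phi^X_t(U_0)$ both contain $x$ and lie in $U_1$. So the same blowups are discarded over these two sets. By item 3 of Theorem \ref{thm:BM}, $\phi_t^X$ lifts to each $M_j$, and the lift preserves $C_j$.

Suppose that, over $U_0$, $X$ lifts to a vector field on $M_j$. The local flow of this field agrees with the lift of $\phi^X_t$ over $M_\reg$, hence everywhere by density. So the field is tangent to $C_j$, and therefore lifts to $M_{j+1}$. By induction, $X$ lifts to $N$.

Thus $\sigma$ is a diagonalizing blowup, and item 1 holds. The flows of the lifts preserve $N^\circ$, which gives item 2. Item 3 follows from Theorem \ref{thm:main}. In the real analytic case, Step 1 of its proof applies equally to the analytic local rings of $N$. So the analytic and the smooth lifted foliations have a common local basis, and the same isotropy Lie algebras.

\medskip\noindent\textbf{Step 3: domination.}
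By Proposition \ref{prop:hat} and Theorem \ref{thm:main}, $N$ dominates $\widehat M$, $\widetilde M_0$ and $\widetilde M_1$. Let $i\geq1$ and $q=q_{i+1}$, and let $\kappa$ be a local generator of $\mathcal K_{i+1}\cO_N$. Then
\[
\sigma^*\textstyle\bigwedge^q\dd^{(i+1)}=\kappa\,\Omega,
\]
where $\Omega$ is a nowhere vanishing analytic bundle map. On $N^\circ$, the image of $\Omega$ is the Pl\"ucker line of $\operatorname{im}\dd^{(i+1)}$. By density, $\Omega$ has rank one everywhere, and its image defines an analytic map to the Grassmann bundle with values in $\widetilde M_i$. Taken together, these maps define a map to $\widetilde M_\infty$. \qed

\subsection{Proof of Theorem \ref{thm:groups}}

The next lemma says that, on a diagonalizing blowup, the flow of a non-zero isotropy element never returns close to the identity.

\begin{lemma}\label{lem:return}
In the smooth case, let $S$ be a diagonalizing blowup and let $0\ne a\in\mathfrak g_s(\pi^!\F)$. Let $X_1,\dots,X_m$ be sections of $\F$ near $x=\pi(s)$, and put $X_\eta=\sum_\alpha\eta_\alpha X_\alpha$ for $\eta\in\R^m$. There are a representative $Y$ of $a$ or of $-a$, and a number $\varepsilon>0$, with the following property. For each $T\geq1$, every $y\in S^\circ$ sufficiently close to $s$ satisfies
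\[
\pi\big(\phi^Y_T(y)\big)\neq\phi_1^{X_\eta}\big(\pi(y)\big)\qquad\text{for all }|\eta|\le\varepsilon .
\]
\end{lemma}

\begin{proof}
We keep the notation of Section \ref{sec:proofmain}, and identify a neighbourhood of $x$ with an open subset of $\R^n$. Let $j$ be such that $a\in\h_j\setminus\h_{j+1}$. Changing the sign of $a$ if necessary, assume that $\chi_j(a)\geq0$. Represent $a$ by $Y\in\G_j$, and put $\ell=\ell_j$ and $w=w_j(Y)$. By \eqref{eq:test}, there is $i\in B_j$ with $v_i^*(w)(s)\neq0$.

The function $v_i^*(\theta(Z))$ is divisible by $\lambda_i=\ell$ for every $Z\in\G$. Applying this to the $\widetilde X_\alpha$, we find a constant $C$ such that, for $y$ near $s$,
\begin{equation}\label{eq:bound}
\big|v_i^*(y)\,X_\eta(\pi(y))\big|\le C\,|\eta|\,|\ell(y)| .
\end{equation}
A vector field is invariant under its own flow. So, for $z$ near $x$ and small $\eta$,
\begin{equation}\label{eq:Psi}
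\phi_1^{X_\eta}(z)-z=\Psi(z,\eta)\,X_\eta(z),\qquad\text{where }\Psi(z,\eta)=\int_0^1\dd_z\phi_t^{X_\eta}\,\dd t .
\end{equation}
The matrix $\Psi$ is continuous in $(z,\eta)$, and $\Psi(z,0)$ is the identity. Choose $\varepsilon>0$ so small that, for all $|\eta|\le\varepsilon$, the matrix $\Psi(x,\eta)$ is defined and invertible, and
\begin{equation}\label{eq:eps}
\big|v_i^*(s)\,\Psi(x,\eta)^{-1}w(s)\big|>C\varepsilon .
\end{equation}

Fix $T\geq1$. Since $Y$ vanishes at $s$, the curve $y_t=\phi^Y_t(y)$ is defined on $[0,T]$ for $y$ near $s$, and it converges uniformly to $s$ as $y\to s$. Along this curve,
\[
\frac{\dd}{\dd t}\,\ell(y_t)=\mu_j(Y)(y_t)\,\ell(y_t),\qquad\frac{\dd}{\dd t}\,\pi(y_t)=\ell(y_t)\,w(y_t).
\]
The function $\ell$ does not vanish on $S^\circ$. Hence, as $y\to s$ in $S^\circ$,
\begin{equation}\label{eq:drift}
\frac{\pi(y_T)-\pi(y)}{\ell(y)}\longrightarrow c\,w(s),\qquad\text{where }c=\int_0^Te^{t\chi_j(a)}\,\dd t\geq1 .
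\end{equation}

Suppose that the conclusion fails for this $T$. Then $\pi(y_T)=\phi_1^{X_\eta}(\pi(y))$ along a sequence of pairs $(y,\eta)$ with $y\in S^\circ$, $y\to s$ and $|\eta|\le\varepsilon$. We may assume that $\eta\to\eta_0$. By \eqref{eq:Psi} and \eqref{eq:drift},
\[
X_\eta(\pi(y))/\ell(y)\longrightarrow c\,\Psi(x,\eta_0)^{-1}w(s).
\]
Applying $v_i^*$ and using \eqref{eq:bound}, we get $c\,|v_i^*(s)\Psi(x,\eta_0)^{-1}w(s)|\le C\varepsilon$. This contradicts \eqref{eq:eps}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
We treat both items together. Let $B$ be the base of $\mathcal G$. Let $\beta\colon S\to B$ be the identity in item 1, and $\pi$ in item 2. Fix $s\in S$ and put $b=\beta(s)$. We choose a local frame $e_1,\dots,e_m$ of the Lie algebroid of $\mathcal G$ near $b$, and sections $X_1,\dots,X_m$ of $\F$, as follows.
\begin{itemize}
\item In item 1, choose the $X_\alpha$ so that their lifts form a local basis of $\pi^!\F$, and let $e_\alpha=\widetilde X_\alpha$. This is possible because the lifts span $\G/\m\G$.
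\item In item 2, choose any frame, and let $X_\alpha=\rho(e_\alpha)$.
\end{itemize}
In both cases, the $\widetilde X_\alpha$ generate $\pi^!\F$ near $s$, and $\widetilde X_\alpha$ is $\beta$-related to $\rho(e_\alpha)$.

Let $0\ne a\in\mathfrak g_s(\pi^!\F)$, and take $Y$ and $\varepsilon$ from Lemma \ref{lem:return}. Write $Y=\sum_\alpha f_\alpha\widetilde X_\alpha$ and put $\xi=\sum_\alpha f_\alpha(s)e_\alpha(b)$. Since $Y$ vanishes at $s$, we have $\rho(\xi)=0$. So $\xi$ belongs to the Lie algebra of the isotropy group $\mathcal G_b$. We claim that $\exp(\R\xi)$ is not relatively compact in $\mathcal G_b$.

Let $\overrightarrow{e_\alpha}$ be the right-invariant vector field of $e_\alpha$. Let $\operatorname{Exp}(b',\eta)$ be the time-one flow of $\sum_\alpha\eta_\alpha\overrightarrow{e_\alpha}$, starting from the unit at $b'$. This arrow has source $b'$, and its target is the time-one flow of $\sum_\alpha\eta_\alpha\rho(e_\alpha)$ starting from $b'$. The map $\operatorname{Exp}$ is a local diffeomorphism at $(b,0)$. So the unit at $b$ has an open neighbourhood $\mathcal W$ in $\mathcal G$ that consists of arrows $\operatorname{Exp}(b',\eta)$ with $|\eta|<\varepsilon$.

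If $\exp(\R\xi)$ were relatively compact, there would be $T\geq1$ with $\exp(T\xi)\in\mathcal W$. For $y$ near $s$, put $y_t=\phi^Y_t(y)$, and let $g_t(y)$ be the solution of
\[
\dot g_t=\sum_\alpha f_\alpha(y_t)\,\overrightarrow{e_\alpha}(g_t)
\]
that starts from the unit at $\beta(y)$. The arrow $g_t(y)$ has source $\beta(y)$. Its target is $\beta(y_t)$, since both curves solve the same differential equation on $B$. Also $g_t(s)=\exp(t\xi)$. By continuous dependence on parameters, $g_T(y)$ is defined and lies in $\mathcal W$ for all $y$ near $s$. So $g_T(y)=\operatorname{Exp}(\beta(y),\eta)$ for some $|\eta|<\varepsilon$. Comparing targets and projecting to $M$, we get $\pi(y_T)=\phi_1^{X_\eta}(\pi(y))$. For $y\in S^\circ$ close to $s$, this contradicts Lemma \ref{lem:return}. The claim follows.

In item 2, the group $\mathcal G_b$ is compact. So no such $a$ exists, and $\pi^!\F$ is regular.

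In item 1, we have $\xi=\pm a$. So $\mathcal G_b$ has no compact subgroup of positive dimension. A connected Lie group is diffeomorphic to the product of a connected compact subgroup and a Euclidean space \cite{Iwa}. Hence the identity component of $\mathcal G_b$ is diffeomorphic to a Euclidean space. It is solvable by Theorem \ref{thm:main}.
\end{proof}

\section{Examples}\label{sec:examples}

We begin with foliations that the series $(\widetilde M_i)_{i\ge1}$ leaves unchanged.

\begin{example}\label{ex:linear}
Let $\mathfrak g$ be a finite-dimensional Lie algebra over $\K$. By Ado's theorem, we may assume that $\mathfrak g\subseteq\mathfrak{gl}(V)$. On $M=\operatorname{End}(V)$, let $\F_{\mathfrak g}$ be generated by the vector fields $X_\xi(z)=-\xi z$, for $\xi\in\mathfrak g$. The map $\xi\mapsto X_\xi$ is a Lie algebra morphism, and $\xi\mapsto X_\xi(z)$ is injective when $z$ is invertible. So $\F_{\mathfrak g}$ is Debord, and $\widetilde M_i=M$ for all $i\geq1$. The isotropy Lie algebra at the origin is $\mathfrak g$.

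Take $\mathfrak g=\mathfrak{gl}_2(\K)$. The regular leaves are open, so $\widetilde M_0=M$ as well. If $\mathcal I$ denotes the ideal of the origin, then
\[
\J_1=\mathcal I,\qquad\J_2=\mathcal I^2,\qquad\J_3=\det\cdot\,\mathcal I,\qquad\J_4=({\det}^2).
\]
Hence $\widehat M$ is the ordinary blowup of $\K^4$ at the origin. At a point $[z]$ of the exceptional divisor, the isotropy Lie algebra is $\{\xi\mid\xi z\in\K z\}$. It consists of the scalars if $z$ is invertible, and it is a Borel subalgebra if $z$ has rank one.
\end{example}

\begin{example}
Let the unit quaternions act on $\mathbb H=\R^4$ by left multiplication. The orbit foliation is Debord, with isotropy $\mathfrak{su}(2)$ at the origin. The anchor matrix is linear, and has rank three away from the origin. So the ordinary blowup of the origin is diagonalizing. Since $\J_1$ is the ideal of the origin, this blowup is $\widehat M$. The lifted action is locally free, as predicted by Theorem \ref{thm:groups}. Its leaves are the spheres and the exceptional divisor $\mathbb P^3(\R)$.
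\end{example}

The next two examples prove Theorem \ref{thm:sharp}.

\begin{example}[Solvable isotropy cannot be removed]
Let $\mathfrak b$ be a complex solvable Lie algebra, and let $\F_{\mathfrak b}$ be as in Example \ref{ex:linear}. By Lie's theorem, there is a complete flag of linear subspaces
\[
M=L_n\supset L_{n-1}\supset\dots\supset L_0=\{0\}
\]
to which all the $X_\xi$ are tangent. Let $\pi\colon S\to M$ be any holomorphic blowup. We construct irreducible closed analytic subsets $S_k\subseteq S$, whose ideals are preserved by all the $\widetilde X_\xi$, such that $\pi\colon S_k\to L_k$ is proper and bimeromorphic.

Start with $S_n=S$, and suppose that $S_k$ is given, with $k\geq1$. Since $L_k$ is a manifold, $S_k\to L_k$ is an isomorphism outside an analytic subset $\Sigma\subset L_k$ of codimension at least two. So $L_{k-1}\setminus\Sigma$ is connected and dense in $L_{k-1}$. Let $S_{k-1}$ be the closure of its preimage in $S_k$. This is an irreducible analytic set, and it maps properly and bimeromorphically onto $L_{k-1}$. Over $L_k\setminus\Sigma$, the restriction of $\widetilde X_\xi$ to $S_k$ is identified with $X_\xi|_{L_k}$, which is tangent to $L_{k-1}$. So if $f$ vanishes on $S_{k-1}$, then $\widetilde X_\xi[f]$ vanishes on a dense subset of $S_{k-1}$, hence on all of it. This completes the induction.

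The set $S_0$ is a single point $s$, at which all the $\widetilde X_\xi$ vanish. As $\xi$ runs through a basis of $\mathfrak b$, the $\widetilde X_\xi$ are independent on a dense subset of $S$, so they form a basis of $\pi^!\F_{\mathfrak b}$. Hence $\mathfrak g_s(\pi^!\F_{\mathfrak b})\simeq\mathfrak b$. This proves item 1 of Theorem \ref{thm:sharp}.
\end{example}

\begin{example}[Singular spaces cannot be avoided]
Let $g(y)=e^{-1/y^2}\sin(\pi/y)$, with $g(0)=0$; in this formula only, $\pi$ is the usual constant. On $\R^2$, let $\F$ be generated by
\[
x\,\partial_x,\qquad g(y)\,\partial_x,\qquad x\,\partial_y,\qquad g(y)\,\partial_y .
\]
It is the product of the ideal $(x,g)$ with the sheaf of all vector fields, so it is involutive. Its singular points are the points $(0,y)$ with $g(y)=0$. Among them are the points $p_k=(0,1/k)$, $k\geq1$, and $g$ has a simple zero at each $1/k$.

Suppose that $ax+cg=0$ for smooth functions $a$ and $c$. The zeros of $g$ are nowhere dense, so $c(0,y)=0$. Hence $c=xc'$ and $a=-c'g$. The Koszul complex of $(x,g)$ is therefore exact, and $\F$ has a geometric resolution $0\to\cO^2\to\cO^4\to\F\to0$.

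Assume that $\pi\colon S\to\R^2$ is a blowup, with $S$ a manifold and $\pi^!\F$ Debord. The kernel of $\cO_S^4\to\pi^!\F$ is then a vector bundle of rank two. Over $S^\circ$ its fibre is $L\oplus L$, where $L=\{(a,c)\mid ax+cg=0\}$. The planes of the form $L\oplus L$ make up a closed copy of $\mathbb P^1(\R)$ in the Grassmannian. Hence $[x:g(y)]$ extends from $S^\circ$ to a continuous map $S\to\mathbb P^1(\R)$. Near $p_k$, the function $g$ is the product of $y-1/k$ and a unit. So each map
\[
h_k=[x:y-1/k]
\]
also extends to a continuous map $S\to\mathbb P^1(\R)$.

Let $\gamma_l\subset S^\circ$ be the lift of a small circle around $p_l$ that encloses no other singular point. The degree of $h_k$ on $\gamma_l$ is $\pm2$ if $k=l$, and $0$ otherwise. So the classes of the $\gamma_l$ are linearly independent in $H_1(S;\mathbb Q)$. On the other hand, $\pi$ is proper, so all the $\gamma_l$ lie in one compact subset of $S$. That subset is contained in a compact submanifold with boundary, whose homology is finite-dimensional. This contradiction proves item 2 of Theorem \ref{thm:sharp}.

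Theorem \ref{thm:main} still applies to this foliation, on the singular space $\widehat M$.
\end{example}

\begin{thebibliography}{PTW21}

\bibitem[AS09]{AS} I. Androulidakis and G. Skandalis, The holonomy groupoid of a singular foliation, \emph{J. Reine Angew. Math.} 626 (2009), 1--37.

\bibitem[Bel14]{Bel} A. Belotto da Silva, Local resolution of ideals subordinated to a foliation, arXiv:1411.5009. See also arXiv:1211.2308, Proposition 4.1.

\bibitem[BS26]{BS} A. Belotto da Silva and C. Spicer, On log canonical locally free foliations: local characterisation and relative resolution, arXiv:2612.13506.

\bibitem[BM97]{BM97} E. Bierstone and P. D. Milman, Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant, \emph{Invent. Math.} 128 (1997), 207--302.

\bibitem[BM08]{BM08} E. Bierstone and P. D. Milman, Functoriality in resolution of singularities, \emph{Publ. Res. Inst. Math. Sci.} 44 (2008), 609--639.

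\bibitem[Deb01]{Deb} C. Debord, Holonomy groupoids of singular foliations, \emph{J. Differential Geom.} 58 (2001), 467--500.

\bibitem[Eis95]{Eis} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem[Her62]{Her} R. Hermann, The differential geometry of foliations, II, \emph{J. Math. Mech.} 11 (1962), 303--315.

\bibitem[HL10]{HL} Y. Hu and J. Li, Derived resolution property for stacks, Euler classes and applications, arXiv:1009.5109.

\bibitem[Iwa49]{Iwa} K. Iwasawa, On some types of topological groups, \emph{Ann. of Math.} 50 (1949), 507--558.

\bibitem[LLR24]{LLR} C. Laurent-Gengoux, R. Louis and L. Ryvkin, An invitation to singular foliations, arXiv:2407.14932.

\bibitem[Lou25]{Lou25} R. Louis, On Nash resolution of (singular) Lie algebroids, \emph{Math. Z.} 311 (2025), Paper No. 24.

\bibitem[Lou26]{Lou26} R. Louis, A series of Nash resolutions of a singular foliation, \emph{J. Noncommut. Geom.} 20 (2026), 745--785; arXiv:2301.08706.

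\bibitem[Moh21]{Moh} O. Mohsen, Blow-up groupoid of singular foliations, arXiv:2105.05201.

\bibitem[PTW21]{PTW} H. Posthuma, X. Tang and K. Wang, Resolution of proper Riemannian Lie groupoids, \emph{Int. Math. Res. Not.} (2021).

\bibitem[RY00]{RY} Z. Reichstein and B. Youssin, Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties, with an appendix by J. Koll\'ar and E. Szab\'o, \emph{Canad. J. Math.} 52 (2000), 1018--1056.

\bibitem[Ser89]{Ser} S. Sert\"oz, Residues of singular holomorphic foliations, \emph{Compositio Math.} 70 (1989), 227--243.

\bibitem[\'Sni13]{Sni} J. \'Sniatycki, \emph{Differential Geometry of Singular Spaces and Reduction of Symmetry}, Cambridge University Press, 2013.

\bibitem[Thu74]{Thu} W. P. Thurston, A generalization of the Reeb stability theorem, \emph{Topology} 13 (1974), 347--352.

\bibitem[W{\l}o09]{Wlo} J. W{\l}odarczyk, Resolution of singularities of analytic spaces, in \emph{Proceedings of G\"okova Geometry-Topology Conference 2008}, 2009, 31--63.

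\end{thebibliography}
\end{document}
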